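\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Op}{\mathcal{O}p^{\mathrm{Zzz...}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\fold}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\elm}{elm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\Pl}{Pl}

\title[The genus of dormant modular curves]{The genus of dormant modular curves of arbitrary level and the exact asymptotic exponent of their towers}
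\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dormant modular curves parametrize dormant $\PGL_2$-opers of level $N$ on $4$-pointed projective lines, or on $1$-pointed elliptic curves, in odd characteristic. As $N$ varies, they give towers of function fields over a finite field. We compute the genus of these curves for both types, all levels and all radii. In type $(0,4)$ this corrects a formula of Aoyama, Morita and Wakabayashi, which fails already at level $2$. In type $(1,1)$ it settles a case that they left open. We then determine the asymptotic exponent of every such tower and show that these exponents fill the interval $[0,\frac12]$. This proves their conjecture that the supremum is $\frac12$, and shows that none of the towers is asymptotically good.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

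A tower of function fields over a finite field is useful in coding theory when its number of rational places keeps pace with its genus. Modular and Drinfeld modular curves supply the classical examples, so it is natural to test other one-dimensional moduli problems with a notion of level.

Dormant opers give such a problem. A $\PGL_2$-oper on a curve is the algebraic form of a projective structure, and in characteristic $p$ it is called dormant when its $p$-curvature is zero. These objects were studied by Mochizuki \cite{Moc2}, and their versions of level $N$ by Hoshi \cite{Hos} and Wakabayashi \cite{Wak1}. Aoyama, Morita and Wakabayashi \cite{AMW} introduced the towers obtained by varying $N$. They gave a genus formula in type $(0,4)$, bounded the growth of the number of rational places from below, and conjectured the best possible rate of growth.

\subsection{Main research focus}\label{SSfocus}

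Fix an odd prime $p$ and a finite field $k$ of characteristic $p$. Let $(g,r)$ be $(0,4)$ or $(1,1)$. For $N\geq1$ and $\rho\in((\Z/p^N\Z)^\times/\{\pm1\})^r$, let
\[
\Pi:\Op_{N,\rho,g,r}\longrightarrow\overline{\mathcal M}_{g,r}
\]
be the moduli stack over $k$ of pointed stable curves with a dormant $\PGL_2^{(N)}$-oper of radii $\rho$ (cf.~\cite[Section 3]{AMW}). We use only the following fact about its geometry \cite[Theorem C, (i)]{Wak1}: \emph{the stack is smooth of pure dimension $1$, and $\Pi$ is generically \'etale.}

We shall see that the generic fiber of $\Pi$, when nonempty, determines a single function field $K_{N,\rho,g,r}$ with constant field $k$. Its smooth projective model is what we call the {\bf dormant modular curve}. We denote its genus by $g_{N,\rho,g,r}$. The distinction between this curve and the stack matters, because the stack need not be proper (cf.~Proposition \ref{nonproper}).

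\subsection{First result: Genus formulas in both types}\label{SSfirst}

For $x\in\mathbb R$, let $\fold{x}{n}\in[0,p^n]$ be the distance from $x$ to $2p^n\Z$. A triple $(a,b,c)$ of odd integers in $(0,p^N)$ is {\bf balanced} if
\begin{equation}\label{bal}
|\fold an-\fold bn|<\fold cn<\min\{\fold an+\fold bn,\ 2p^n-\fold an-\fold bn\}
\end{equation}
for $n=1,\dots,N$. The condition is symmetric in $a,b,c$, and it forces them to be prime to $p$.

Given $\rho=(\rho_i)_{i=1}^4$, let $e_i$ be the odd integer in $(0,p^N)$ with $e_i\equiv\pm2\rho_i \bmod p^N$. For $\{i,i',i''\}=\{1,2,3\}$, put
\[
C^i_N:=\{c\mid (e_i,e_4,c)\text{ and }(e_{i'},e_{i''},c)\text{ are balanced}\}.
\]
These are the three sets of boundary points of \cite[Section 3.4]{AMW}, with $c$ standing for the radius $c/2$. They have the same cardinality $D_N$ (cf.~Proposition \ref{blocks}).

\begin{intthm}[cf.~Theorem \ref{genus04}]\label{ThA}
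In type $(0,4)$, the generic degree of $\Pi$ is $D_N$. If $D_N>0$, then
\begin{equation}\label{main}
g_{N,\rho,0,4}=\frac1{2D_N}\sum_{i=1}^3\ \sum_{\substack{c,c'\in C^i_N\\ c<c'}}(c'-c)\ -\ \frac{3(D_N-1)}2 .
\end{equation}
In particular $g_{N,\rho,0,4}\geq\frac12(D_N-1)(D_N-2)$, with equality if $N=1$.
\end{intthm}

This is not a reformulation of \cite[Theorem A]{AMW}. For $p\geq7$, $N=2$ and $e_1=\dots=e_4=2p+1$, the genus is $6p-6$. The formula stated there gives $2p+22-40/p$, which is not an integer (cf.~Example \ref{counter}).

Type $(1,1)$ is left open in \cite[Section 4.3]{AMW}. Here the genus can be read off from the digits of the radius.

\begin{intthm}[cf.~Theorem \ref{genus11}]\label{ThB}
Let $\rho\in(\Z/p^N\Z)^\times/\{\pm1\}$ be represented by $\sum_{n=1}^{N}a_np^{n-1}$ with $0\leq a_n<p$. Put
\[
m_1=\min\{a_1,p-a_1\},\qquad m_n=2\min\{a_n,p-1-a_n\}+1\quad(n\geq2),
\]
and $D_n=m_1\cdots m_n$. Then
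\[
g_{N,\rho,1,1}=1+\Big\lfloor\frac R3\Big\rfloor-\Big\lceil\frac R4\Big\rceil,
\quad\text{where}\quad
R=m_1^2-6D_N+\frac12\sum_{n=2}^Np^{n-1}D_{n-1}(m_n^2-1).
\]
\end{intthm}

\subsection{Second result: The asymptotic exponent of a tower}

Let $\rho\in(\Z_p^\times/\{\pm1\})^r$. Suppose that the field $K_N$ attached to $\rho\bmod p^N$ exists for every $N$, which is automatic in type $(1,1)$. Level reduction gives a sequence $\mathcal K_\rho=(K_1\subseteq K_2\subseteq\cdots)$. Write $\Pl(K_N)$ for the set of rational places. Following \cite[Section 5.1]{AMW}, the sequence is {\bf asymptotically $\alpha$-good} if $g(K_N)^\alpha=O(\sharp\Pl(K_N))$, and $\Delta(\mathcal K_\rho)$ is the supremum of such $\alpha$.

The sequence may be eventually constant, in which case it is trivially $\alpha$-good for all $\alpha$. Otherwise its genus tends to infinity, and we call it a {\bf tower}. It is conjectured in \cite[Remark 5.6]{AMW} that $\sup_\rho\Delta(\mathcal K_\rho)=\frac12$ in type $(0,4)$; the supremum must of course be taken over towers.

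Put $W_N:=\max_i(\max C_N^i-\min C^i_N)$. In type $(1,1)$, let $D_N$ and $W_N$ be the numbers attached to the quadruple $(\frac14,\frac14,\frac14,\frac\rho2)$.

\begin{intthm}[cf.~Theorems \ref{exponent} and \ref{spectrum}]\label{ThC}
For every odd prime $p$ and in each of the two types, the following assertions hold.
\begin{itemize}
\item[(i)] Every tower $\mathcal K_\rho$ satisfies $\sharp\Pl(K_N)=O(g(K_N)^{1/2})$ and
\[
\Delta(\mathcal K_\rho)=\liminf_{N\to\infty}\frac{\log D_N}{\log D_N+\log W_N}.
\]
\item[(ii)] The set of values taken by $\Delta$ on these towers is exactly $[0,\frac12]$.
\end{itemize}
\end{intthm}

Thus the conjecture is true, and no choice of radii gives an asymptotically good tower. For the radii of \cite[Theorem B]{AMW}, we also raise the exponent $\frac{\log s}{2\log p}$ to $\frac{\log(2s+1)}{\log(2s+1)+\log p}$ (cf.~Corollary \ref{improve}).

\subsection{Relations to previous works and method of proof}

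The formula of \cite{AMW} comes from a Chern character computation on $\Op_{N,\rho,0,4}$, which is taken there to be proper. The version of \cite{Wak1} that we cite does not assert properness, and we show that it fails. Irreducibility of the stack is stated in \cite{Wak3}. Since that paper also takes the stack to be proper, we prove the irreducibility we need independently. Our argument also recovers the generic degree, which is known from \cite{Wak1}.

Our method is to construct a plane model. A dormant oper on $(\PP^1;0,1,\infty,t)$ descends to a parabolic bundle, which has a cross-ratio $z$. We prove that $z$ is \'etale away from $t=0,1,\infty$, including at the points missing from the stack, and that its ramification indices at the cusps are the elements of the sets $C^i_N$. The adjunction formula and the Riemann--Hurwitz formula then give two equations for two unknowns, the genus and the degree of $z$.

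Several ingredients come from elsewhere. The descriptions of dormant opers by rational functions and by parabolic bundles go back to \cite{Hos} and \cite{Wak2}. The link between raising the level and the Verschiebung is used in \cite{KoWa}. The geometry of parabolic bundles on a $4$-pointed line is classical (cf.~\cite{ArLy}). Lemma \ref{three} is a known case of results of Han \cite{Han} and Osserman \cite{Oss}, and our proof follows an idea of Monsky \cite{Mon}. Hurwitz curves of $4$-point covers in characteristic $p$ are studied in \cite{BoOs}. The value $\frac12(D-1)(D-2)$ at level $1$ parallels the smoothness of the complex Lam\'e curves proved in \cite{EGMP}. We do not treat opers of higher rank or moduli spaces of higher dimension.

\section{Combinatorics of the cusps}

In this section, we describe how $C^i_N$ is built from $C^i_{N-1}$, and we estimate the sum in \eqref{main}. For a tuple $u$, we write $|u|$ for the sum of its entries. Operations such as $\fold un$ and $u+\frac12$ are applied entrywise.

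\subsection{The block structure}

For $P>0$ and $a,b\in[0,P]$, let $T_P(a,b)$ be the open interval with endpoints $|a-b|$ and $\min\{a+b,2P-a-b\}$. For $u\in[0,P]^4$, put $J^i_P(u):=T_P(u_i,u_4)\cap T_P(u_{i'},u_{i''})$. Subtracting lower bounds from upper bounds shows that this interval has length $\max\{0,\ell_P(u)\}$, where
\[
\ell_P(u):=\min_{1\leq i\leq4}\min\{2u_i,\ 2P-2u_i,\ |u|-2u_i,\ 2P-|u|+2u_i\}.
\]
We call $u$ {\bf reduced} if the minimum is attained by one of the forms $2u_i$ or $|u|-2u_i$.

For $I\subseteq\{1,2,3,4\}$, let $u^I$ be obtained by replacing $u_i$ with $P-u_i$ for $i\in I$. We call $I$ {\bf even} if $\sharp I$ is even. In that case $u\mapsto u^I$ permutes the sixteen forms, so $\ell_P(u^I)=\ell_P(u)$. Moreover, $u^I$ is reduced for some even $I$.

Fix $e=(e_i)$ as in Section \ref{SSfirst}. For $n\leq N$, the quadruple attached to $\rho\bmod p^n$ is $\fold en$, and we write $C^i_n$ for the corresponding sets. Define integers $m_n\in[0,p]$ by
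\begin{equation}\label{mn}
m_1:=\max\{0,\tfrac12\ell_p(\fold e1)\},\qquad
m_n:=\max\big\{0,\ \ell_p\big(\lfloor\fold en/p^{n-1}\rfloor+\tfrac12\big)\big\}\quad(n\geq2).
\end{equation}

\begin{prop}\label{blocks}
The set $C^i_1$ is an arithmetic progression with difference $2$ and $m_1$ terms. If $N\geq2$ and $P=p^{N-1}$, there is an integer $\alpha\geq0$, depending on $i$, such that
\[
C^i_N=\{c\in(\alpha P,(\alpha+m_N)P)\mid\fold c{N-1}\in C^i_{N-1}\}.
\]
In particular $\sharp C^i_N=D_N:=m_1\cdots m_N$.
\end{prop}

\begin{proof}
The set $C^i_1$ consists of the odd integers in $J^i_p(\fold e1)$, whose endpoints are even. This proves the first assertion.

Let $N\geq2$, and let $c\in(0,pP)$ satisfy $c':=\fold c{N-1}\in C^i_{N-1}$. We must decide when $c\in J^i_{pP}(e)$. Put $j=\lfloor e/P\rfloor$ and $u(s)=(1-s)e+sP(j+\frac12)$ for $0\leq s\leq1$. Then $u'(s):=\fold{u(s)}{N-1}$ moves linearly from $\fold e{N-1}$ to $(\frac P2,\dots,\frac P2)$. The point $c'$ lies in $J^i_P(u'(s))$ for $s=0$ and $s=1$, hence for all $s$.

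The bounds defining $T_{pP}(u_a,u_b)$ have the form $\pm u_a\pm u_b$ modulo $2P$, so $\fold\cdot{N-1}$ sends them to endpoints of $T_P(u'_a,u'_b)$. Therefore $c$ never equals one of the bounds defining $J^i_{pP}(u(s))$. It follows that $c\in J^i_{pP}(e)$ if and only if $c\in J^i_{pP}(u(1))$. The latter interval has length $m_NP$, and its endpoints are multiples of $P$.
\end{proof}

Thus $C^i_N$ consists of $m_N$ {\bf blocks}. Each is isometric to $C^i_{N-1}$ and is the mirror image of the preceding one.

\subsection{Sums of distances}

Assume $D_N>0$, and put $\Gamma_N:=\sum_{i=1}^3\sum_{c<c'\in C^i_N}(c'-c)$.

\begin{lemma}\label{oddsum}
If $m_2,\dots,m_N$ are odd, then
\[
\frac{\Gamma_N}{D_N}=m_1^2-1+\frac12\sum_{n=2}^Np^{n-1}D_{n-1}(m_n^2-1).
\]
\end{lemma}

\begin{proof}
We have $\Gamma_1=m_1^3-m_1$. For $N\geq2$, put $m=m_N$ and number the blocks of $C^i_N$ by $h=0,\dots,m-1$. Their means have the form $\mu_h=\beta+hp^{N-1}+(-1)^h\beta'$. Pairs in different blocks contribute $D_{N-1}^2\sum_h(2h-m+1)\mu_h$. As $m$ is odd, the terms in $\beta$ and $\beta'$ cancel under $h\mapsto m-1-h$. Hence $\Gamma_N=m\Gamma_{N-1}+\frac12D_{N-1}^2p^{N-1}(m^3-m)$, and the formula follows by induction.
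\end{proof}

\begin{lemma}\label{spread}
We have $\frac1{12p^2}D_N^2W_N\leq\Gamma_N\leq\frac32D_N^2W_N$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $\xi,\xi'$ be independent and uniformly distributed on $C=C^i_N$, and let $w$ be the diameter of $C$. We prove by induction on $N$ that
\begin{itemize}
\item[(a)] $\mathbb E\xi$ is at distance at least $w/3p$ from both $\min C$ and $\max C$;
\item[(b)] $\mathbb E|\xi-\xi'|\geq w/6p^2$.
\end{itemize}
The lower bound follows from (b).

For $N=1$, the set $C$ is symmetric and has fewer than $p$ elements, so both assertions hold. Let $N\geq2$. If $m_N=1$, then $C$ is isometric to $C^i_{N-1}$. If $m_N\geq3$, the first and last blocks are at distance at least $(m_N-2)p^{N-1}\geq w/3$. Each has probability at least $1/p$, which gives (a) and (b).

If $m_N=2$, then $C$ is symmetric about $o=\mathbb E\xi$, so (a) holds. The variable $|\xi-o|$ is uniform on an isometric copy of $C^i_{N-1}$ that consists of positive numbers and has maximum $w/2$. By (a) at level $N-1$, its mean is at least $w/6p$. Finally, $\mathbb E|\xi-\xi'|\geq\mathbb E|\xi-o|$ by convexity.
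\end{proof}

\section{Dormant opers and parabolic bundles}

This section translates dormant opers into parabolic bundles. On a $4$-pointed line, we express Frobenius pull-back as a morphism on cross-ratios (cf.~Proposition \ref{versch}) and prove a transversality statement (cf.~Lemma \ref{wronski}). We work over an algebraically closed field $\kappa$ of characteristic $p$, and put $Q:=p^N$.

\subsection{Three descriptions of a dormant oper}

Let $X$ be a smooth projective curve of genus $g$ with marked points $x_1,\dots,x_r$, where $2g-2+r>0$. A {\bf parabolic bundle} is a rank $2$ bundle $E$ with a line $w_i$ in its fiber at each $x_i$. We identify parabolic bundles that differ by tensoring with a line bundle.

For a line subbundle $M\subset E$, put $\sigma(M):=2\deg M-\deg E$ and $I(M):=\{i\mid M|_{x_i}=w_i\}$. For $u\in[0,P]^r$, put
\[
\mu_{P,u}(M):=P\sigma(M)+\sum_{i\in I(M)}u_i-\sum_{i\notin I(M)}u_i.
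\]
We call $E$ {\bf $(P,u)$-stable} (resp., {\bf semistable}) if $\mu_{P,u}(M)<0$ (resp., $\leq0$) for all $M$.

Let $s$ be a uniformizer at $x_i$, and $(v,v')$ a local basis with $v$ spanning $w_i$. The elementary transformation at $x_i$ replaces this basis by $(sv',v)$. We write $\elm_I$ for the composite of these transformations over $i\in I$. Then $\elm_I\elm_J=\elm_{I\triangle J}$, where $\triangle$ is symmetric difference, and $\elm_I$ turns $\mu_{P,u}$ into $\mu_{P,u^I}$.

Now let $E$ be a parabolic bundle on the Frobenius twist $X^{(N)}$, and let $F:X\to X^{(N)}$ be the relative Frobenius. For $a\in\{0,\dots,Q\}^r$, let $G_a(E)\subseteq F^*E$ be the subsheaf with local basis $(v,s^{a_i}v')$ at $x_i$, where $s$ is a uniformizer on $X$. It is a logarithmic $\mathcal D^{(N-1)}$-submodule. The word \emph{horizontal} for a subbundle will refer to the underlying connection. For $M\subset E$, the line subbundle $L_M:=F^*M\cap G_a(E)$ of $G_a(E)$ is horizontal, and
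\begin{equation}\label{slope}
\sigma(L_M)=\mu_{Q,a}(M).
\end{equation}
If $N=1$, every horizontal line subbundle has this form, by Cartier descent.

\begin{defi}
Let $e_1,\dots,e_r\in(0,Q)$ be integers prime to $p$. We call $E$ an {\bf oper bundle of level $N$ and type $e$} if $G_e(E)$ has a non-horizontal line subbundle $L$ with $\sigma(L)=2g-2+r$.
\end{defi}

Equivalently, the Kodaira--Spencer map $L\to(G_e(E)/L)\otimes\Omega_X(\sum x_i)$ is an isomorphism. The subbundle $L$ is unique, since it is destabilizing. Each $L_M$ maps nontrivially to $G_e(E)/L$, so \eqref{slope} shows that \emph{an oper bundle is $(Q,e)$-stable}.

For $f\in\kappa(X)\setminus\kappa(X)^p$ and $x\in X$, choose $h\in\kappa(X)^Q$ with $Q\nmid\ord_x(f-h)$. Let $\nu_x(f)$ be the class of this order in $(\Z/Q\Z)/\{\pm1\}$. It is independent of $h$. It is also invariant under $\PGL_2(\kappa(X)^Q)$. This is clear for affine transformations. For inversion, take $h=0$ if $Q\nmid\ord_xf$, and otherwise use $1/f-1/h=(h-f)/fh$.

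\begin{lemma}\label{dictionary}
Suppose $e_i\equiv\pm2\rho_i\bmod Q$. There are natural bijections between:
\begin{itemize}
\item[(a)] isomorphism classes of dormant $\PGL_2^{(N)}$-opers of radii $\rho$;
\item[(b)] oper bundles of level $N$ and type $e$;
\item[(c)] $\PGL_2(\kappa(X)^Q)$-orbits of functions $f\notin\kappa(X)^p$ with $\nu_{x_i}(f)=\pm e_i$ for all $i$ and $\nu_x(f)=\pm1$ at all unmarked points.
\end{itemize}
\end{lemma}

\begin{proof}
We use the description of (a) from \cite{Wak1}, recalled in \cite[Sections 3.1--3.2]{AMW}. An object of (a) is a rank $2$ logarithmic $\mathcal D^{(N-1)}$-module with zero $p^N$-curvature, together with a line subbundle whose Kodaira--Spencer map is an isomorphism. It is taken up to tensoring with rank $1$ modules with zero $p^N$-curvature. Formally at $x_i$, the module is a sum of two rank $1$ modules whose exponents differ by $\pm2\rho_i$.

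After twisting by a divisor supported on the marked points, it therefore has local bases $(v,s^{e_i}v')$, where $v,v'$ are meromorphic solutions. By Frobenius descent it equals $G_e(E)$ for a unique $E$ (cf.~also \cite[Theorem A]{Wak2}). Since $2e_i\not\equiv0$, a twist preserving this normalization has zero exponents, and so comes from $X^{(N)}$. This identifies (a) with (b).

In a basis of the generic fiber of $E$, a line subbundle $L$ has a coordinate $f$, and $L$ is non-horizontal exactly when $f\notin\kappa(X)^p\cup\{\infty\}$. Suppose $L$ is generated at $x_i$ by $\alpha v+\beta s^{e_i}v'$. The Kodaira--Spencer map is then given by
\begin{equation}\label{KS}
e_i\alpha\beta+s\Big(\alpha\frac{d\beta}{ds}-\beta\frac{d\alpha}{ds}\Big).
\end{equation}
This is a unit if and only if $\alpha$ and $\beta$ are units, that is, if and only if the coordinate of $L$ in the basis $(v,v')$ has order $e_i$. At an unmarked point, with $v$ spanning the fiber of $L$, the condition is that the coordinate has order $1$. This gives a map from (b) to (c).

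Conversely, given $f$ as in (c), choose at each point a basis of $(\kappa(X)^Q)^2$ in which the coordinate has the required order. At almost all points $f-f(x)$ will do, so the lattices spanned by these bases glue to an oper bundle $E$. Finally, $G_e(E)$ is generated by $L$ and its logarithmic derivatives, so it is determined by $f$ up to a twist.
\end{proof}

We record two compatibilities, both visible in the local bases. First, $G_{a^I}(\elm_IE)$ is a twist of $G_a(E)$. Hence $\elm_I$ takes oper bundles of type $e$ to oper bundles of type $e^I$.

Second, for $j\in\{0,\dots,p-1\}^r$, let $F_j^*E$ be the bundle $G_j(E)$ formed with the one-step Frobenius $X^{(N-1)}\to X^{(N)}$, with the lines spanned by the vectors $v$. The underlying bundle of $\elm_IF_j^*E$ is $G_{j+1_I}(E)$, where $1_I$ is the indicator vector of $I$. If $N\geq2$ and $e=p^{N-1}j+b$ with $0<b_i<p^{N-1}$, then
\begin{equation}\label{reduction}
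G_e(E)=G_b(F_j^*E).
\end{equation}
Hence $F_j^*$ takes oper bundles of level $N$ and type $e$ to oper bundles of level $N-1$ and type $b$. This is level reduction.

\subsection{The cross-ratio of a parabolic bundle}

From now until the end of Section \ref{S04}, let $X=\PP^1$ and $(x_1,x_2,x_3,x_4)=(0,1,\infty,t)$, where $t\in U:=\PP^1\setminus\{0,1,\infty\}$. The twist $X^{(N)}$ is the same pointed line with $t^Q$ in place of $t$.

The {\bf gap} of $\mathcal O(a)\oplus\mathcal O(b)$ is $|a-b|$. We call a parabolic bundle $E$ {\bf mild} if every $\elm_IE$ has gap at most $2$.

\begin{lemma}\label{stablemild}
A parabolic bundle that is stable for some $(P,u)$ is mild.
\end{lemma}

\begin{proof}
Suppose that $\sigma(M)\geq3$ for a subbundle $M$ of an elementary transform. Applying $\elm_{I(M)}$, we may also assume $I(M)=\emptyset$. The bundle splits as $M\oplus M'$, and sections of $\mathcal Hom(M',M)$ take arbitrary values at four points. So $M'$ can be chosen to contain all four lines. Then $\mu(M)+\mu(M')=0$, contradicting stability.
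\end{proof}

If $E$ has gap $0$, we regard it as trivial and its lines as points $w_i\in\PP^1$. It is then mild exactly when no three of the $w_i$ coincide. In that case it has a cross-ratio $\crr(E)\in\PP^1$, normalized by $\crr(0,1,\infty,z)=z$.

For $I=\{a,b\}$ with complement $\{c,d\}$, let $\gamma_I$ be the automorphism of $\PP^1$ that exchanges $x_a$ with $x_b$ and $x_c$ with $x_d$. For $\sharp I\in\{0,4\}$, let $\gamma_I$ be the identity. As $t$ varies, the $\gamma_I$ are automorphisms of $U\times\PP^1$ defined over $\FF_p$.

For a family $E$ of even degree and an even $I$, twist $\elm_IE$ to have degree $-2$. Let $\Theta_I$ be the zero scheme of the canonical section of its inverse determinant of cohomology. It is locally principal, and it is supported where $\elm_IE$ has nonzero gap.

\begin{lemma}\label{crossratio}
Let $E$ be mild of even degree. There is an even $I$ such that $\elm_IE$ has gap $0$, and
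\[
z(E):=\gamma_I(\crr(\elm_IE))
\]
is independent of the choice of $I$. In a family, $z$ is a morphism to $\PP^1$. Putting $I_a:=\{a\}\triangle\{4\}$, we have
\begin{equation}\label{theta}
z^{-1}(x_a)=\Theta_{I_a}+\Theta_{I_a^c}\qquad(1\leq a\leq4),
\end{equation}
where the sum means that local equations are multiplied. If $z(E)\notin\{x_1,\dots,x_4\}$, then $E$ is the trivial bundle with lines $(0,1,\infty,z(E))$.
\end{lemma}

\begin{proof}
If $E=\mathcal O(1)\oplus\mathcal O(-1)$, mildness gives $I(\mathcal O(1))=\emptyset$. Then $\elm_{\{1,2\}}E$ has degree $-2$ and no nonzero section, so it has gap $0$.

For independence, it suffices to show that $\crr(\elm_IE)=\gamma_I(\crr(E))$ when both bundles have gap $0$. By density we may take the $w_i$ general. By composition and symmetry we may take $I=\{1,2\}$. Choose coordinates with $x_1=w_1=0$ and $x_2=w_2=\infty$. The lines of $\elm_IE$ are then $(\infty,0,w_3/x_3,w_4/x_4)$. So the coordinate $\zeta=w_3/w_4$ on the line of cross-ratios is replaced by $(x_3/x_4)/\zeta$. The values $\zeta=\infty,0,1,x_3/x_4$ correspond to the cross-ratios $0,1,\infty,t$. Hence this substitution is $\gamma_I$.

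Having gap $0$ is an open condition, so $z$ is a morphism. Formula \eqref{theta} is compatible with the substitutions $E\mapsto\elm_IE$, $z\mapsto\gamma_I(z)$. We may therefore check it when $E$ is trivial. In that case $\Theta_\emptyset$ is empty and $\Theta_{\{a,b\}}$ is defined by $w_a=w_b$. The scheme $\Theta_{\{1,2,3,4\}}$ is defined by $\det(1,x_i,w_i,x_iw_i)_i=0$, which is the equation $\crr(w)=t$. This proves \eqref{theta}, and the last assertion follows from it.
\end{proof}

Let $E$ be trivial with lines $w=(w_i)$, and let $|a|=2d+2$. Sections of $G_a(E)(d)$ are the pairs $(A,B)$ of sections of $\mathcal O(d)$ such that
\begin{equation}\label{system}
\ord_{x_i}(A-w_iB)\geq a_i\qquad(1\leq i\leq4).
\end{equation}
Here the $w_i$ are read homogeneously, so that $A-\infty B$ means $B$. This is a square linear system. Its determinant $\tau_a(t,w)$ is the canonical section for the bundle $G_a(E)(d)$ of degree $-2$.

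\begin{lemma}\label{pencil}
Let $u\in[0,P]^4$ be reduced, with $\ell_P(u)=\lambda(u)\geq0$ for a linear form $\lambda(u)=2u_i$ or $|u|-2u_i$. There is a family $E_y$, $y\in\mathbb A^2\setminus\{0\}$, of trivial bundles with lines $w(y)$, defined over $\FF_p$, with the following properties:
\begin{itemize}
\item[(i)] $E_y$ is mild, depends up to isomorphism only on $[y]\in\PP^1$, and $z(E_y)=[y]$;
\item[(ii)] $E_y$ is $(P,u)$-semistable for all $y$ and $t$;
\item[(iii)] $\tau_a(t,w(y))$ is homogeneous in $y$ of degree $\lambda(a)/2$ (possibly zero).
\end{itemize}
\end{lemma}

\begin{proof}
If $\lambda(u)=2u_i$, let $w_i=[y]$ and let the other lines be $0,1,\infty$. If $\lambda(u)=|u|-2u_i$, let $w_i=\infty$ and let the other lines be $0,y_1,y_2$. After a linear change of $y$, we have (i).

In both cases the minimality of $\lambda(u)$ gives $|u|\leq2P$, so subbundles of negative degree have $\mu\leq0$. A constant subbundle containing at most one of the lines has $\mu\leq0$ because $\ell_P(u)\geq0$. Only pairs $\{a,b\}$ containing $i$ can collide in the first case, and only pairs not containing $i$ in the second. For such a pair, minimality gives $2(u_a+u_b)\leq|u|$. This proves (ii).

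In the first case, $a_i$ rows of \eqref{system} are linear in $y$ and the others are constant. In the second case, scaling $y$ amounts to scaling the $d+1$ columns belonging to $B$ and undoing this on the $a_i$ rows belonging to $x_i$. This proves (iii).
\end{proof}

\subsection{The Verschiebung and transversality}

\begin{prop}\label{versch}
Let $j\in\{0,\dots,p-1\}^4$ satisfy $m:=\ell_p(j+\frac12)\geq0$, and let $\sharp I_0\equiv|j|\bmod2$. There is a morphism $V:U\times\PP^1\to\PP^1$ over $\FF_p$ such that $V(t,\cdot)$ has degree $m$ for every $t$, and
\[
z(\elm_{I_0}F_j^*E)=V(t,z(E))
\]
for every mild $E$ of even degree on $X^{(1)}$ with $z(E)\notin\{0,1,\infty,t^p\}$.
\end{prop}

\begin{proof}
If $j'+\frac12=(j+\frac12)^I$, then $F_{j'}^*\elm_IE=\elm_IF_j^*E$. After composing with the automorphisms $\gamma_I$ on source and target, we may thus assume that $u=j+\frac12$ is reduced. Let $E_y$ be the family of Lemma \ref{pencil} for $(p,u)$.

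We claim that $F_j^*E_y$ is mild for all $t$ and $y$. Suppose that $L\subset G_{j+1_I}(E_y)$ has $\sigma(L)\geq3$. Its Kodaira--Spencer map vanishes for degree reasons, so $L=L_M$ for some $M$. Then
\[
\sigma(L)=\mu_{p,j+1_I}(M)\leq\mu_{p,u}(M)+2\leq2,
\]
a contradiction.

Hence $V(t,[y]):=z(\elm_{I_0}F_j^*E_y)$ is a morphism. It satisfies the stated identity, because each $E$ in question is one of the $E_y$. Given $t$, choose $a$ such that $V(t,\cdot)$ is not identically $x_a$, and put $I=I_a\triangle I_0$. By \eqref{theta}, the preimage of $x_a$ is cut out by $\tau_{j+1_I}\tau_{j+1_{I^c}}$. This form has degree $\lambda(2j+1)/2=m$.
\end{proof}

\begin{lemma}\label{wronski}
Let the $a_i$ be prime to $p$. If \eqref{system} has a solution $(A,B)$ at $(t_0,w)$ with nonzero Wronskian, then $\frac{\partial\tau_a}{\partial t}(t_0,w)\neq0$.
\end{lemma}

\begin{proof}
The saturation $L$ of $(A,B)$ in $G_a(E)$ is non-horizontal and has $\sigma(L)\geq2$. Hence $\sigma(L)=2$, the pair $(A,B)$ generates $L(d)$, and the system has corank $1$. We may assume $w_4=0$. By \eqref{KS}, we have $B(t_0)\neq0$ and $\ord_{t_0}A=a_4$.

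Suppose the derivative vanishes. Since the corank is $1$, the solution lifts to a solution $(A+\epsilon A_1,B+\epsilon B_1)$ at $(t_0+\epsilon,w)$ over $\kappa[\epsilon]/(\epsilon^2)$. Consider the section $H=A_1B-AB_1$ of $\mathcal O(2d)$. It vanishes to order at least $a_i$ at $x_i$ for $i\leq3$. The polynomial $A+\epsilon A_1$ is divisible by $(x-t_0-\epsilon)^{a_4}$, and $p\nmid a_4$. So $A_1$, and hence $H$, has order exactly $a_4-1$ at $t_0$. Thus $H$ is nonzero and has at least $|a|-1=2d+1$ zeros, which is impossible.
\end{proof}

\section{Genus formula in type $(0,4)$}\label{S04}

In this section, we construct the plane model, determine its branches at the cusps, and prove Theorem \ref{ThA}. Let $t$ be an indeterminate and $\kappa$ any algebraically closed field containing $\kb(t)$. Fix $\rho$ and $e$ as in Section \ref{SSfirst}, and let $\mathcal E_N$ be the set of oper bundles of level $N$ and type $e$ over $\kappa$. Its members have even degree, since $|e|$ is even. They are mild by Lemma \ref{stablemild}.

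\subsection{The plane model}

\begin{lemma}\label{generic}
For $E\in\mathcal E_N$ we have $z(E)\notin\PP^1(\kb(t^p))$. Consequently $E\mapsto z(E)$ is injective, and $\ell_Q(e)>0$ if $\mathcal E_N\neq\emptyset$.
\end{lemma}

\begin{proof}
On $X^{(N)}$, the $\gamma_I$ are defined over $\FF_p(t^Q)$. So we may replace $E$ by an even elementary transform of gap $0$, of type $a=e^I$ say. If $z(E)\in\PP^1(\kb(t^p))$, we can trivialize $E$ so that all $w_i$ lie in $\PP^1(\kb(t^p))$. Differentiating the identity $\tau_a(t,w)=0$ in $\kb(t)$ then contradicts Lemma \ref{wronski}.

By Lemma \ref{crossratio}, each $E\in\mathcal E_N$ is therefore trivial with the four distinct lines $(0,1,\infty,z(E))$. Apply stability to the subbundles of degree $0$ through one line and to those of degree $-1$ through three lines. This gives $\ell_Q(e)>0$.
\end{proof}

We call a curve in $(U\times\PP^1)_{\kb}$ {\bf transverse} if near each of its points it has an equation $\Phi(t,z)$ with $\partial\Phi/\partial t\neq0$. Equivalently, it is smooth and $z$ is \'etale on it.

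\begin{prop}\label{transverse}
The elements $z(E)$, $E\in\mathcal E_N$, are algebraic over $\kb(t)$, and $\sharp\mathcal E_N\leq D_N$. The closure $Z_N\subset(U\times\PP^1)_{\kb}$ of the points $(t,z(E))$ is transverse.
\end{prop}

\begin{proof}
We may assume $\mathcal E_N\neq\emptyset$. For transversality it suffices to find, near each point of $Z_N$, a function that vanishes on $Z_N$ and has nonzero $t$-derivative at that point. Indeed, its zero locus is smooth there, so it coincides locally with $Z_N$.

Let $N=1$. The $\gamma_I$ depend only on $t^p$, so they preserve transversality. Replacing $e$ by $e^I$, we may assume that $e$ is reduced. Take the family $E_y$ of Lemma \ref{pencil} for $(p,e)$. The form $\tau_e(t,w(y))$ has degree $m_1$ and vanishes on $Z_1$. At any of its zeros, a nonzero solution of \eqref{system} gives a subbundle with $\sigma\geq2$. By semistability and \eqref{slope}, this subbundle is not horizontal. Lemma \ref{wronski} shows that $\partial\tau_e/\partial t\neq0$ at that zero. In particular the form is nonzero, and all the assertions follow.

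Let $N\geq2$ and $P=p^{N-1}$. Write $e=Pj+b$ with $0<b_i<P$, and put $I_0=\{i\mid j_i\text{ is odd}\}$. Then $b^{I_0}=\fold e{N-1}$. By \eqref{reduction}, the assignment $E\mapsto E':=\elm_{I_0}F_j^*E$ maps $\mathcal E_N$ to $\mathcal E_{N-1}$. By Lemma \ref{generic}, we have $\ell_Q(e)>0$, and also $\ell_P(b)>0$ if $|j|$ is even.

We claim that $\ell_p(j+\frac12)\geq0$. Replacing $e$ by $e^I$ with $I$ even preserves both the claim and the two inequalities just stated. So if the claim fails, we may assume $|j|-2j_i\leq-2$ for some $i$. Now
\[
0<|e|-2e_i=P(|j|-2j_i)+(|b|-2b_i),\qquad |b|-2b_i<3P.
\]
This forces $|j|-2j_i=-2$ and $|b|-2b_i>2P$. Then $|j|$ is even and $\ell_P(b)<0$, a contradiction.

We can now apply Proposition \ref{versch} to the pointed line $X^{(N-1)}$. It gives
\[
z(E')=V(t^P,z(E)),\qquad\deg V(t^P,\cdot)=m_N.
\]
The map $V(t^P,\cdot)$ is not constant, since $z(E')\notin\PP^1(\kb(t^p))$. Hence $z(E)$ is algebraic and $\sharp\mathcal E_N\leq m_N\cdot\sharp\mathcal E_{N-1}$.

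Since $V$ is defined everywhere, $(t,z)\mapsto(t,V(t^P,z))$ maps all of $Z_N$ into $Z_{N-1}$. If $\Phi$ is a local equation of $Z_{N-1}$, then $\Phi(t,V(t^P,z))$ vanishes on $Z_N$. Because $p\mid P$, its $t$-derivative is $(\partial\Phi/\partial t)(t,V(t^P,z))$. This is nonzero by induction.
\end{proof}

In particular, neither $\mathcal E_N$ nor $Z_N$ depends on the choice of $\kappa$.

\subsection{Branches at the cusps}

\begin{lemma}\label{three}
If $(a_1,a_2,a_3)$ is balanced, there is a separable map $\PP^1\to\PP^1$ over $\kb$ that fixes $0,1,\infty$, has ramification indices $a_1,a_2,a_3$ there, and is unramified elsewhere.
\end{lemma}

\begin{proof}
Write $|a|=2d+1$. The $2d+1$ linear conditions $\ord_{x_i}(A-x_iB)\geq a_i$, $i\leq3$, have a nonzero solution in sections $A,B$ of $\mathcal O(d)$.

Suppose that its Wronskian is nonzero. The Wronskian has degree $2d-2=\sum(a_i-1)$, so it has order exactly $a_i-1$ at $x_i$ and no other zero. Then $A$ and $B$ have no common zero, and $A/B$ is the required map.

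Suppose that the Wronskian is zero. If $A/B$ is constant, then $d\geq a_i+a_{i'}$ for two indices $i\neq i'$, contrary to the triangle inequality. Otherwise $A/B=h^P$, where $P=p^n$, $n\geq1$, and $h$ is separable of degree $\delta\geq1$. Since $P\leq d<Q$, we have $n\leq N$. Let $b_i\geq0$ be the multiplicity with which $h$ takes the value $x_i$ at $x_i$. The Riemann--Hurwitz formula gives $|b|\leq2\delta+1$. The common factor of $A$ and $B$ has degree $d-P\delta\geq\sum\max\{0,a_i-Pb_i\}$. Hence
\[
\sum_i|a_i-Pb_i|\leq2(d-P\delta)-\sum_i(a_i-Pb_i)=P(|b|-2\delta)-1.
\]
It follows that $|b|=2\delta+1$ is odd and that the left-hand side is less than $P$. The map $\fold\cdot n$ does not increase distances. So $\fold an$ is at $\ell^1$-distance less than $P$ from one of $(P,0,0)$, $(0,P,0)$, $(0,0,P)$, $(P,P,P)$. Each possibility contradicts \eqref{bal}.
\end{proof}

We use the following case of the deformation theory of tame admissible covers (cf.~\cite[Section 3]{Moc1}, \cite{Wew}). Let $Y_0\to Y_0'$ be a tame admissible cover of pointed nodal curves over $\kb$. Suppose that $Y'_0$ has one node, and that all indices above it divide $c$. Let $Y'$ be a deformation of the pointed curve $Y_0'$ over $\kb[\![s]\!]$ with equation $uv=s^c$ at the node. Then the cover extends to an admissible cover $Y\to Y'$ in which a node of index $n$ has equation $\xi\eta=s^{c/n}$.

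In the next statement, $t-\infty$ and $z-\infty$ mean $1/t$ and $1/z$.

\begin{prop}\label{cusps}
We have $\sharp\mathcal E_N=D_N$. For $i\leq3$, the branches of $Z_N$ above $t=x_i$ correspond bijectively to the elements $c\in C^i_N$. The branch corresponding to $c$ has the form
\[
z-x_i=(t-x_i)^c\cdot(\text{a unit of }\kb[\![t-x_i]\!]).
\]
\end{prop}

\begin{proof}
By symmetry, take $i=1$. For $c\in C^1_N$, Lemma \ref{three} gives covers with indices $(e_1,e_4,c)$ and $(e_2,e_3,c)$. Glue their sources at the points of index $c$, and their targets at the images of these points. At every other point above the node, attach a copy of the opposite component of the target. The result is a tame admissible cover of curves of genus $0$.

Deform the target to the stable model of $(\PP^1;0,1,\infty,s^c)$, and lift the cover. Its generic fiber is a separable map $\PP^1\to\PP^1$. It has indices $e_1,\dots,e_4$ at four points lying over $0,1,\infty,s^c$, and no other ramification. In the special fiber, the first and fourth points are separated from the other two by a single node, with equation $\xi\eta=s$. Hence the cross-ratio $t$ of the four points is a uniformizer of $\kb[\![s]\!]$.

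The map solves \eqref{system} with nonzero Wronskian. It therefore defines an element of $\mathcal E_N$, over an algebraic closure of $\kb(\!(t)\!)$, with $z=s^c$. The $D_N$ elements obtained in this way have different valuations of $z$. By Proposition \ref{transverse}, there are no others.
\end{proof}

\subsection{Irreducibility and the genus}

\begin{thm}\label{genus04}
The generic degree of $\Pi$ is $D_N$. If $D_N>0$, the generic fiber is the spectrum of a function field $K_{N,\rho,0,4}=k(t,z)$ with constant field $k$. Its $3D_N$ places above $t=0,1,\infty$ are rational, and
\begin{equation}\label{main2}
2g_{N,\rho,0,4}-2=\frac{\Gamma_N}{D_N}+1-3D_N.
\end{equation}
Moreover $g_{N,\rho,0,4}\geq\frac12(D_N-1)(D_N-2)$, with equality if $N=1$.
\end{thm}

\begin{proof}
Let $Y\subset\PP^1\times\PP^1$ be the closure of an irreducible component of $Z_N$. Let $g$ be its geometric genus, and let $D$ and $h$ be the degrees of $t$ and $z$ on it. Its branches above $t=x_i$ form a subset $C^i_Y\subseteq C^i_N$ with $D$ elements. The curve $Y$ is smooth away from the three points $(x_i,x_i)$. At these points its branches are smooth, and the branches $c\neq c'$ meet with multiplicity $\min\{c,c'\}$. The adjunction formula gives
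\[
2g-2=2Dh-2D-2h-\sum_i\sum_{c\neq c'\in C^i_Y}\min\{c,c'\},
\]
where the inner sum runs over ordered pairs.

On the normalization, $z$ is \'etale above $U$, and it has tame ramification index $c$ on the branch $c$. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2g-2=-2h+\sum_i\sum_{c\in C^i_Y}c-3D.
\end{equation}
Comparing the two formulas, we obtain
\begin{equation}\label{self}
\sum_i\sum_{c,c'\in C^i_Y}\min\{c,c'\}=2Dh+D.
\end{equation}

Suppose there is a second component $Y'$, with degrees $D'$ and $h'$. Since $Z_N$ is smooth, $Y$ and $Y'$ meet only at the points $(x_i,x_i)$. Hence
\begin{equation}\label{mutual}
\sum_i\sum_{c\in C^i_Y,\ c'\in C^i_{Y'}}\min\{c,c'\}=Dh'+D'h.
\end{equation}
For $x>0$, put
\[
\varphi_i(x):=\frac{\sharp\{c\in C^i_Y\mid c>x\}}D-\frac{\sharp\{c\in C^i_{Y'}\mid c>x\}}{D'}.
\]
Expanding the square and using \eqref{self} and \eqref{mutual}, we find
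\[
\sum_{i=1}^3\int_0^\infty\varphi_i(x)^2\,dx=\frac1D+\frac1{D'}.
\]
On the other hand, $\varphi_i$ has $D$ jumps of size $1/D$ and $D'$ jumps of size $1/D'$, at distinct positive odd integers. A jump of size $\eta$ at $c$ contributes at least $\eta^2/2$ to the integral over $(c-1,c+1)$. So the sum of the three integrals is at least $\frac32(\frac1D+\frac1{D'})$, a contradiction. Thus $Z_N$ is irreducible over $\kb$.

The generic fiber of $\Pi$ is \'etale over $k(t)$. Its geometric points are identified, compatibly with the Galois action, with the elements $z(E)$. This proves the assertions about the degree and the function field. A place above $t=x_i$ is determined by the order of $z-x_i$, so it is fixed by $\mathrm{Gal}(\kb/k)$.

The left-hand side of \eqref{self} now equals $D_N\sum_i\sum_cc-\Gamma_N$. Eliminating $h$ from \eqref{RH} and \eqref{self} gives \eqref{main2}, which is \eqref{main}. Finally, distinct elements of $C^i_N$ differ by at least $2$. Hence $\Gamma_N\geq D_N^3-D_N$, with equality if $N=1$.
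\end{proof}

\subsection{Comparison with the earlier formula}

Theorem \ref{genus04} and Lemma \ref{oddsum} reproduce the genera found in \cite[Examples 4.12 and 4.14]{AMW}. In general, however, the two formulas differ.

\begin{exa}\label{counter}
Let $p\geq7$, $N=2$, and $e_i=2p+1$ for all $i$. Then $m_1=1$, $m_2=5$, and
\[
C^i_2=\{1,\ 2p-1,\ 2p+1,\ 4p-1,\ 4p+1\}.
\]
So $\Gamma_2=60p$ and $g_{2,\rho,0,4}=6p-6$. In our notation, the expression in \cite[Theorem A]{AMW} is
\[
1+\frac{-3Q+1+\sum_ie_i(Q-e_i)}{2Q}\,D_N-\sum_i\sum_{c\in C^i_N}\frac{c(Q-c)}{2Q}.
\]
For each $i$ we have $\sum c=12p+1$ and $\sum c^2=40p^2+5$. So this expression equals $2p+22-40/p$. For $p=7$ it is $212/7$, while the genus is $36$.
\end{exa}

\begin{prop}\label{nonproper}
In Example \ref{counter}, the stack $\Op_{2,\rho,0,4}$ is not proper.
\end{prop}

\begin{proof}
Here $j=(2,2,2,2)$, $I_0=\emptyset$, and $j+\frac12$ is reduced. Let $E_y$ and $V$ be as in the proof of Proposition \ref{versch}. For any $t\in U$, an oper bundle of level $1$ and type $(1,1,1,1)$ has gap $0$ by stability. It thus comes from a map of degree $1$, and its cross-ratio is $t$. Hence $Z_2$ is contained in the curve $V(t^p,z)=t$. Both are finite and flat of degree $5$ over $U$, so they are equal.

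Take $t_0\in\FF_p\setminus\{0,1\}$. By stability, an oper bundle of level $2$ and type $e$ at $t_0$ has gap $0$ and four distinct lines. So it is $E_y$ for a unique $[y]$. Its reduction $F_j^*E_y$ has gap $0$ and cross-ratio $t_0$. Therefore $(t_0,[y])\in Z_2$ and $\tau_j(t_0^p,w(y))\neq0$.

But $\tau_j(t_0^p,w(y))$ is a quadratic form in $y$, so it has a zero. By \eqref{theta}, the map $V(t_0^p,\cdot)$ takes the value $t_0^p=t_0$ there. Thus the fiber of $\Pi$ over $t_0$ has fewer geometric points than the fiber of the smooth curve $Z_2$. If the smooth stack were proper, its dominant component would be the smooth projective model of $Z_2$, a contradiction.
\end{proof}

\section{Genus formula in type $(1,1)$}

In this section, we realize each curve of type $(1,1)$ as a quotient of a curve of type $(0,4)$ and deduce Theorem \ref{ThB}. Fix $\rho\in(\Z/Q\Z)^\times/\{\pm1\}$, and put $\widetilde\rho:=(\frac14,\frac14,\frac14,\frac\rho2)$.

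\subsection{Descent to the projective line}

\begin{lemma}\label{digits}
The integers $m_n$ attached to $\widetilde\rho$ by \eqref{mn} are those of Theorem \ref{ThB}. In particular they are positive, and they are odd for $n\geq2$.
\end{lemma}

\begin{proof}
For $i\leq3$ we have $\fold{e_i}n=(p^n\pm1)/2$, while $\fold{e_4}n\equiv\pm\rho\bmod p^n$. Put $\varepsilon=\fold{e_1}1$. Then $T_p(\varepsilon,\varepsilon)=(0,p-1)$ contains $T_p(\varepsilon,\fold{e_4}1)$, which has length $2\min\{a_1,p-a_1\}$.

For $n\geq2$, the quadruple in \eqref{mn} is $(\frac p2,\frac p2,\frac p2,j_4+\frac12)$ with $j_4\in\{a_n,p-1-a_n\}$. The value of $\ell_p$ on it is $2\min\{a_n,p-1-a_n\}+1$.
\end{proof}

Let $\mathfrak S_3\subseteq\PGL_2(\FF_p)$ be the group permuting $0,1,\infty$. Since $e_1=e_2=e_3$, it acts on the curve $Z_N$ attached to $\widetilde\rho$ by $(t,z)\mapsto(\gamma t,\gamma z)$.

\begin{prop}\label{quotient}
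The coarse space of the generic fiber of $\Op_{N,\rho,1,1}$ is the spectrum of the field $K_{N,\rho,1,1}:=(K_{N,\widetilde\rho,0,4})^{\mathfrak S_3}$.
\end{prop}

\begin{proof}
Let $Y$ be the elliptic curve $y^2=x(x-1)(x-t)$ over $\kappa$, with origin $o=(t,0)$ and involution $\iota=[-1]$. Pulling a function back from $\PP^1$ to $Y$ doubles $\nu$ at the four ramification points and preserves it elsewhere. So a function $f\in\kappa(x)$ satisfies Lemma \ref{dictionary}(c) on $\PP^1$ with radii $\widetilde\rho$ if and only if it does so on $(Y,o)$ with radius $\rho$. We show that the resulting map on orbits is bijective.

A function $f\notin\kappa(Y)^p$ has degree $Q\geq3$ over $\kappa(Y)^Q$, so its stabilizer in $\PGL_2(\kappa(Y)^Q)$ is trivial. An element relating two $\iota$-invariant functions is therefore $\iota$-invariant. This proves injectivity.

For surjectivity, let $E$ be an oper bundle on $Y^{(N)}$. After an elementary transformation, its degree is odd. Parabolic stability gives $\sigma(M)<1$ for all $M$, so $E$ is a stable vector bundle. By \cite{Ati}, such a bundle is unique up to twist, and its projectivization is the sum map $\mathrm{Sym}^2Y^{(N)}\to Y^{(N)}$. The involution $\{a,b\}\mapsto\{-a,-b\}$ lifts $\iota$ and fixes the fiber over $o$ pointwise. Hence $\iota^*E\cong E$ as parabolic bundles, up to twist.

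The corresponding function thus satisfies $\iota^*f=\gamma f$ for a unique $\gamma\in\PGL_2(\kappa(Y)^Q)$. By uniqueness, $\gamma$ defines a cocycle for the quadratic extension $\kappa(Y)^Q/\kappa(x^Q)$. By Tsen's theorem it is a coboundary. So the orbit of $f$ meets $\kappa(x)$, which proves surjectivity.

An isomorphism between two of the pointed curves $(Y,o)$ induces an element of $\mathfrak S_3$, and every element arises in this way. Hence two geometric generic points of $Z_N$ give isomorphic pairs of a curve and an oper exactly when they lie in one $\mathfrak S_3$-orbit. This identification is Galois equivariant over the function field of the $j$-line. Both sides are \'etale over that field, so the assertion follows.
\end{proof}

\subsection{Computation of the genus}

\begin{thm}\label{genus11}
The integer $R$ of Theorem \ref{ThB} equals $2g_{N,\widetilde\rho,0,4}-2-3D_N$, and $g_{N,\rho,1,1}=1+\lfloor R/3\rfloor-\lceil R/4\rceil$.
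\end{thm}

\begin{proof}
The first assertion follows from \eqref{main2} and Lemmas \ref{oddsum} and \ref{digits}. For the second, we compute the degree of the different of the quotient by $\mathfrak S_3$.

The transposition fixing $x_i$ preserves the order of $z-x_i$, so it fixes every place above $t=x_i$. The cusps therefore contribute $3D_N$. Above $U$, the curve is embedded in $U\times\PP^1$, and a point is fixed exactly when both of its coordinates are. Let $\omega$ be a root of $x^2-x+1$, and put
\[
n_2:=\sharp\big(Z_N\cap\{(-1,1),(-1,-1)\}\big),\qquad n_3:=\sharp\big(Z_N\cap\{(\omega,\omega),(\omega,\omega^{-1})\}\big).
\]

If $p\geq5$, then above $U$ there are $3n_2$ points with stabilizer of order $2$ and $2n_3$ points with stabilizer of order $3$. They contribute $3n_2+4n_3$.

If $p=3$, then $\omega=-1$. The orbit of $(-1,1)$ contributes $3$ if it lies on $Z_N$. The point $(-1,-1)$ is fixed by all of $\mathfrak S_3$. Since $z$ is \'etale and equivariant, the different exponent there equals that of $\PP^1\to\PP^1/\mathfrak S_3$ at $-1$. By the Riemann--Hurwitz formula for that map, it is $10-3=7$. So the contribution is again $3n_2+4n_3$.

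In all cases we obtain $R=12(g_{N,\rho,1,1}-1)+3n_2+4n_3$, with $0\leq n_2,n_3\leq2$. Hence $n_3\equiv R\bmod3$ and $n_2\equiv-R\bmod4$, and
\[
g_{N,\rho,1,1}-1=\frac{R-n_3}3-\frac{R+n_2}4=\Big\lfloor\frac R3\Big\rfloor-\Big\lceil\frac R4\Big\rceil.\qedhere
\]
\end{proof}

\section{Asymptotic analysis of the towers}

In this section, we prove Theorem \ref{ThC}. Let $\rho\in(\Z_p^\times/\{\pm1\})^r$ satisfy $D_N>0$ for all $N$. The field $K_N$ is separable of degree $D_N$ over the $t$-line or the $j$-line, according to the type. So $[K_N:K_{N-1}]=m_N$, and $\mathcal K_\rho$ is eventually constant unless $D_N\to\infty$. We write $a_N\asymp b_N$ if $a_N=O(b_N)$ and $b_N=O(a_N)$.

\subsection{The exponent of a tower}

\begin{thm}\label{exponent}
If $D_N\to\infty$, then $\sharp\Pl(K_N)\asymp D_N$ and $g(K_N)\asymp D_NW_N$. Consequently $\sharp\Pl(K_N)=O(g(K_N)^{1/2})$, and
\[
\Delta(\mathcal K_\rho)=\liminf_{N\to\infty}\frac{\log D_N}{\log D_N+\log W_N}\leq\frac12.
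\]
\end{thm}

\begin{proof}
Every rational place lies over a rational point of the line, so $\sharp\Pl(K_N)\leq(\sharp k+1)D_N$. The cusps give $3D_N$ rational places in type $(0,4)$. Their images give $D_N$ rational places in type $(1,1)$.

We have $W_N\geq2(D_N-1)\to\infty$. So \eqref{main2} and Lemma \ref{spread} give $g(K_N)\asymp D_NW_N$ in type $(0,4)$. By Theorem \ref{genus11}, we have $g_{N,\rho,1,1}=\frac16g_{N,\widetilde\rho,0,4}+O(D_N)$, which gives the same estimate in type $(1,1)$.

Since the genus tends to infinity, $\Delta(\mathcal K_\rho)$ is the lower limit of $\log\sharp\Pl(K_N)/\log g(K_N)$. The remaining assertions follow, using $W_N\geq2(D_N-1)$ again.
\end{proof}

\begin{cor}\label{improve}
Let $1\leq s\leq\frac{p-3}2$, and let $\rho$ satisfy the hypothesis of \cite[Theorem B]{AMW}. That is, for every $N$, each quadruple $(b_i)$ of corresponding base-$p$ digits of the four integers $(e_i-1)/2$ satisfies $b_i\leq\frac{p-3}2$ and
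\[
s\leq\min\{b_a+b_{a'},\ p-2-b_a-b_{a'}\}-|b_c-b_{c'}|\qquad(a\neq a',\ c\neq c').
\]
Then $\mathcal K_\rho$ is asymptotically $\alpha$-good for $\alpha=\frac{\log(2s+1)}{\log(2s+1)+\log p}$.
\end{cor}

\begin{proof}
Let $b$ be the quadruple of coefficients of $p^{N-1}$. If $N=1$, then $e=2b+1$ and $m_1\geq s+1$. If $N\geq2$, then $\lfloor e/p^{N-1}\rfloor=2b$. The forms defining $m_N$ then take the values
\[
4b_i+1,\qquad2p-4b_i-1,\qquad2(|b|-2b_i)+1,\qquad2p-2(|b|-2b_i)-1.
\]
By hypothesis each is at least $2s+1$. Hence $D_N\geq(2s+1)^{N-1}$. Since $W_N\leq p^N$ and $p^\alpha=(2s+1)^{1-\alpha}$, we get $(D_NW_N)^\alpha=O(D_N)$.
\end{proof}

\subsection{The set of exponents}

\begin{thm}\label{spectrum}
For every odd prime $p$ and every $\alpha\in[0,\frac12]$, there are towers of types $(0,4)$ and $(1,1)$ with $\Delta=\alpha$. In particular, the supremum of $\Delta$ over the towers of either type is $\frac12$, and it is attained.
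\end{thm}

\begin{proof}
Choose an infinite set $\Sigma\subseteq\{2,3,\dots\}$ of natural density $\theta=\alpha/(1-\alpha)$, and put
\[
\rho=1+\frac{p-1}2\sum_{n\in\Sigma}p^{n-1}\in\Z_p^\times.
\]
By Lemma \ref{digits}, the quadruple $\widetilde\rho$ has $m_n=p$ for $n\in\Sigma$, and $m_n=1$ otherwise. For $N\in\Sigma$, Proposition \ref{blocks} gives
\[
D_N=p^{\sharp(\Sigma\cap[2,N])},\qquad(p-2)p^{N-1}\leq W_N\leq p^N.
\]
At the other levels, $D_N$ and $W_N$ do not change. Theorem \ref{exponent} now gives $\Delta(\mathcal K_{\widetilde\rho})=\Delta(\mathcal K_\rho)=\theta/(1+\theta)=\alpha$.
\end{proof}

\end{document}
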